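\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\Bin{\mathrm{Bin}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\pr}{{\mathbb{P}}}
\def\QED{\hfill \rule{7pt}{7pt}}

\begin{document}

\title{The minimum degree threshold for K\"uhn--Osthus partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(k)$ be the least integer such that every graph $G$ of minimum degree at least $f(k)$ has a vertex-partition $S\cup T$ in which $G[S]$ and $G[T]$ have minimum degree at least $k$ and each vertex of $S$ has at least $k$ neighbors in $T$. K\"uhn and Osthus proved that $f(k)=O(k^2)$, and Ma and Wu that $f(k)=O(k)$. We determine the optimal constant by showing that $|f(k)-3k|=O(\sqrt k)$. In particular, cliques are far from extremal. We also obtain the corresponding result with different degree requirements for $S$ and $T$. The upper bound uses random selection and partial coloring, and the lower bound uses chains of expanders.
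\end{abstract}

\section{Introduction}
\noindent
How large must the minimum degree of a graph be if its vertices are to be split into two parts with prescribed degrees? In this paper we give an asymptotic answer for a problem of this type introduced by K\"uhn and Osthus.

Thomassen \cite{T83} showed that a graph of sufficiently large minimum degree can be split into two parts inducing subgraphs of minimum degree at least $s$ and $t$. After an improvement by Hajnal \cite{Haj}, Stiebitz \cite{S96} proved that minimum degree $s+t+1$ is enough, which is best possible because of $K_{s+t+1}$. K\"uhn and Osthus \cite{KO} observed that no degree condition can guarantee, in addition, that every vertex has a neighbor in the opposite part. They showed that this can be guaranteed for the vertices of one part.

To state the results, call $V(G)=S\cup T$ an {\it $(s,t)$-partition} if $S$ and $T$ are disjoint and non-empty and
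\begin{equation}\label{equ:def}
\mbox{$\delta(G[S])\geq s$ \ and \ every vertex of $G$ has at least $t$ neighbors in $T$.}
\end{equation}
The second condition says both that $\delta(G[T])\geq t$ and that each vertex of $S$ has at least $t$ neighbors in $T$. Let $f(s,t)$ be the least $d$ such that every graph of minimum degree at least $d$ has an $(s,t)$-partition, and put $f(k)=f(k,k)$. K\"uhn and Osthus proved that $f(k)=O(k^2)$ and asked for a linear bound. This was supplied by Ma and Wu.

\begin{thm}[Ma--Wu \cite{MW}]\label{Thm:MW}
We have $f(k)=O(k)$. Moreover, $f(k)\leq 50k$ for all sufficiently large $k$.
\end{thm}

Ma and Wu \cite{MW2} later studied bisections under related degree constraints, and Zhou, Yan and Gao \cite{ZYG} recently obtained a linear bound for the connectivity version of the problem. To our knowledge, the best bounds on $f(k)$ for large $k$ have remained $2k+1\leq f(k)\leq 50k$, the lower one coming from cliques.

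Stiebitz's theorem suggests that $f(k)=(2+o(1))k$, and for regular graphs the Local Lemma shows that this degree suffices. Our main result is that the true constant is $3$.

\begin{thm}\label{Thm:main}
There is an absolute constant $C$ such that for all positive integers $s$ and $t$,
$$2s+t-C\sqrt{s+t}\ \leq\ f(s,t)\ \leq\ 2s+t+C\sqrt{s+t}.$$
In particular, $f(k)=3k+O(\sqrt k)$.
\end{thm}

We do not determine $f(k)$ exactly, and we do not know whether $f(k)-3k$ really has order $\sqrt k$.

For the upper bound we follow the plan of Ma and Wu \cite{MW}. We choose a random set, delete vertices until its complement is dominating, and show that what remains has large average degree. The division into two cases, in one of which the sampling probability is tuned to an unbalanced bipartite subgraph, is also theirs. We replace their use of Ore's theorem by an extremal choice of the probability itself, which yields an ordering in which the deletions cost almost nothing. (A degeneracy ordering is used in a different way in \cite{ZYG}.) A partial coloring argument then brings the error down to $O(\sqrt{s+t})$.

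Passing from average degree $2s$ to minimum degree $s$ looks wasteful, but the lower bound shows that the loss is unavoidable. We build chains of layers in which each inner vertex has about $d/2$ neighbors in each direction, and we force $S$ to have density at most $1-t/d$ in every layer. A typical vertex at the frontier of $S$ then has at most about $(d-t)/2$ neighbors in $S$. If this is less than $s$, the frontier has to retreat along the whole chain. To create a frontier we attach vertices to all subsets of a given size of a fixed set, an idea taken from the example of K\"uhn and Osthus \cite{KO}.

All graphs are finite and simple. We write $d_X(v)=|N_G(v)\cap X|$, $e(X)=e(G[X])$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. For a real vector $z$ and a set $R$ of coordinates, let $z(R)=\sum_{v\in R}z_v$. Families of sets may have repeated members. All constants implicit in $O(\cdot)$ are absolute.

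\section{The proof}
\noindent
We first deduce Theorem~\ref{Thm:main} from two statements, one for each bound, and collect our tools. The two statements are then proved independently.

\subsection{Reduction to Theorems~\ref{Thm:dominating} and~\ref{Thm:example}}

\begin{thm}\label{Thm:dominating}
There are constants $C_1\geq 1$ and $d_0$ with the following property. Let $d\geq d_0$ and $r$ be integers with $\sqrt d\leq r\leq d/2$, and let $G$ be a graph with $\delta(G)\geq d$. Then there is a non-empty set $B\subseteq V(G)$ such that $G[B]$ has average degree at least $2r-C_1\sqrt d$ and every vertex of $G$ has at least $d-2r-C_1\sqrt d$ neighbors outside $B$.
\end{thm}

\begin{thm}\label{Thm:example}
Let $s,t,d$ be positive integers with $d>s+t$ and
$$240\sqrt d\leq d-t\leq 2s-1020\sqrt d.$$
Then some graph of minimum degree at least $d$ has no $(s,t)$-partition.
\end{thm}

{\noindent \bf Proof of Theorem~\ref{Thm:main} (assuming Theorems~\ref{Thm:dominating} and~\ref{Thm:example}).}
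Let $C'$ be a sufficiently large constant and put $\Delta=\lceil C'\sqrt{s+t}\,\rceil$. It suffices to show that $|f(s,t)-(2s+t)|\leq\Delta$.

For the upper bound, take $d=2s+t+\Delta$ and $r=s+\lceil C_1\sqrt d\,\rceil$. As $d\leq (C'+3)(s+t)$ and $C'$ is large, we have $d\geq d_0$ and $\Delta\geq 3C_1\sqrt d+2$. Hence $d-2r-C_1\sqrt d\geq t$, and in particular $r\leq d/2$. Given $G$ with $\delta(G)\geq d$, let $B$ be as in Theorem~\ref{Thm:dominating}. Since $G[B]$ has average degree at least $2s$, some non-empty $S\subseteq B$ has $\delta(G[S])\geq s$. Then $S$ and $T=V(G)\setminus S$ satisfy \eqref{equ:def}.

For the lower bound, take $d=2s+t-\Delta$. If $d\leq s+t$, then $K_{s+t+1}$ shows that $f(s,t)>d$. Otherwise $d-t>s>\Delta\geq C'\sqrt{d/2}\geq 1020\sqrt d$. Since $d-t=2s-\Delta$, Theorem~\ref{Thm:example} applies and again gives $f(s,t)>d$. \QED

\bigskip

Our first tool compares binomial tails. Write $b_{m,q}(j)=\pr(\Bin(m,q)\geq j)$.

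\begin{lem}\label{lem:bin}
Let $m,l\geq 0$ and $j\geq 1$ be integers and let $q\in[0,1]$. Then
\begin{itemize}
\item[(i)] $b_{m,q}(j+l)\leq (mq/j)^l\, b_{m,q}(j)$, and
\item[(ii)] $b_{m,2q}(2j)\leq 2b_{m,q}(j)$ if $q\leq 1/2$.
\end{itemize}
\end{lem}

{\noindent \bf Proof.}
We may assume $m\geq 1$. For $Z\sim\Bin(m,q)$ and $i\geq j$,
$$j\, b_{m,q}(i+1)\leq \E[Z\mathbf 1_{Z\geq i+1}]=mq\, b_{m-1,q}(i)\leq mq\, b_{m,q}(i),$$
and (i) follows by iteration. For (ii), keep each success of $\Bin(m,2q)$ independently with probability $1/2$. The number kept has distribution $\Bin(m,q)$. If there were at least $2j$ successes, then at least $j$ are kept with probability at least $1/2$. \QED

\bigskip

The next lemma is Theorem~4 of Lovett and Meka \cite{LM}, rescaled to $[0,1]$. By compactness, their approximation parameter can be taken to be zero.

\begin{lem}[Lovett--Meka \cite{LM}]\label{lem:LM}
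Let $\mathcal F$ be a finite family of subsets of a finite set $A$, and let $c_R\geq 0$ $(R\in\mathcal F)$ satisfy $\sum_{R}\exp(-c_R^2/16)\leq |A|/16$. For every $z\in[0,1]^A$ there is $z'\in[0,1]^A$, with at least half of its coordinates in $\{0,1\}$, such that $|z'(R)-z(R)|\leq c_R\sqrt{|R|}$ for all $R\in\mathcal F$.
\end{lem}

We iterate this in the usual way (see \cite{Sp,Sr}), adding a small downward drift to keep the errors summable.\footnote{The recent solution of the Koml\'os and Beck--Fiala conjectures by Guo, Fang and Lu (see \cite{GFL,KL}) gives Lemma~\ref{lem:round} with $w=0$ and a different constant. We do not rely on it.}

\begin{lem}\label{lem:round}
Let $\mathcal F$ be a finite family of subsets of a finite set $L$ such that each element lies in at most $D$ members, where $D\geq 1$, and let $p\in[0,1]$. Then there are $W\subseteq L$ and $w\in[0,\infty)^L$ with $w(L)\leq 101|L|/\sqrt D$ such that
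$$-101\sqrt D-w(R)\leq |R\cap W|-p|R|\leq 101\sqrt D\quad\mbox{for all }R\in\mathcal F.$$
\end{lem}

{\noindent \bf Proof.}
Start with the vector $z\in[0,1]^L$ whose coordinates all equal $p$, and modify it in rounds $i=0,1,\dots$. Let $A_i$ be the set of coordinates lying in $(0,1)$ at the start of round $i$, and put $\beta_i=8\cdot 2^{3i/4}/\sqrt D$. Each round has two steps.

First replace $z_v$ by $\max\{0,z_v-\beta_i\}$ for every $v\in A_i$. Let $A_i'$ be the set of $v\in A_i$ for which $z_v$ is still positive, and put $m_R=|R\cap A_i'|$. This step lowers $z(R)$ by at least $\beta_im_R$ and at most $\beta_i|R\cap A_i|$.

Then apply Lemma~\ref{lem:LM} on $A_i'$ to the non-empty sets $R\cap A_i'$, with
$$c_R=4\sqrt{\max\{0,\ln(16D/m_R)\}}.$$
This is allowed, as $\sum_R\exp(-c_R^2/16)\leq\sum_R m_R/(16D)\leq |A_i'|/16$. Since $\ln y\leq\sqrt y$, this step changes $z(R)$ by at most
$$8(Dm_R)^{1/4}=\big(8\cdot 2^{-i/4}\sqrt D\big)^{3/4}(\beta_im_R)^{1/4}\leq 8\cdot 2^{-i/4}\sqrt D+\beta_im_R.$$

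Thus the net change of $z(R)$ in round $i$ lies between $-8\cdot 2^{-i/4}\sqrt D-2\beta_i|R\cap A_i|$ and $8\cdot 2^{-i/4}\sqrt D$. As $|A_i|\leq 2^{-i}|L|$, the process ends with the indicator vector of a set $W$. Put $w=\sum_i2\beta_i\mathbf 1_{A_i}$. All the assertions now follow from $\sum_{i\geq 0}2^{-i/4}<6.3$. \QED

\bigskip

Finally we need expanders. By Friedman's theorem \cite{Fr} (see also \cite{Bor}), for each $\kappa\geq 3$ and all sufficiently large even $M$ there is a $\kappa$-regular graph on $M$ vertices whose non-trivial eigenvalues have absolute value at most $2\sqrt\kappa$. Taking its bipartite double cover and using the expander mixing lemma (see \cite{AS}) gives the following.

\begin{lem}\label{lem:exp}
For each integer $\kappa\geq 3$ and all sufficiently large even $M$, there is a $\kappa$-regular bipartite graph with both parts of size $M$ in which any subsets $X$ and $Y$ of opposite parts satisfy
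$$e(X,Y)\leq \kappa|X||Y|/M+2\sqrt{\kappa|X||Y|}.$$
\end{lem}

\subsection{Proof of Theorem~\ref{Thm:dominating}}
\noindent
Write $V=V(G)$ and $n=|V|$. For each $x\in V$ fix a set $R_x\subseteq N_G(x)$ of size $d$. Put
$$\lambda=\lceil\sqrt d\,\rceil,\qquad u=2r+232\lambda,\qquad \varepsilon=4d^3(3/4)^\lambda,$$
and take $d_0$ so large that $\varepsilon\leq d^{-2}$. Call $B\subseteq V$ {\it admissible} if $|R_x\cap B|\leq u$ for all $x\in V$. Every vertex has at least $d-2r-464\sqrt d$ neighbors outside an admissible set. So, taking $C_1\geq 464$, it suffices to find a non-empty admissible set of average degree at least $2r-C_1\sqrt d$.

We obtain admissible sets as follows. Given a linear order on $V$ and a set $W\subseteq V$, call $y\in W$ {\it excess} if, for some $z$ with $y\in R_z$, more than $u$ elements of $R_z\cap W$ are not later than $y$. Let $W^*$ be $W$ with its excess vertices removed. Then $W^*$ is admissible, because at most the first $u$ elements of each $R_z\cap W$ remain.

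Next we choose the sampling probability. For $U\subseteq V$ and $q\in[0,1]$, let
$$\Phi_q(U)=\sum_{x\in V}b_{|R_x\cap U|,\,q}(r).$$
Put $q_0=3r/(4d)$. From now on, $q$ is the largest number in $[0,q_0]$ such that
\begin{equation}\label{equ:Phi}
\Phi_q(U)\leq 2d|U|\quad\mbox{for all }U\subseteq V.
\end{equation}
We have $\Phi_0(U)=0$ for all $U$, and $\Phi_q(\emptyset)=0$ for all $q$. By continuity, $q$ exists and is positive, and if $q<q_0$ then equality holds in \eqref{equ:Phi} for some non-empty set.

\medskip

{\noindent \bf Claim 1.} Every $U\subseteq V$ has a linear order such that
$$\sum_{z:\,y\in R_z}b_{m(z,y),\,q}(r)\leq 2d^2\quad\mbox{for all }y\in U,$$
where $m(z,y)$ is the number of elements of $R_z\cap U$ that are not later than $y$.

\medskip

{\noindent \bf Proof of Claim 1.}
Suppose $U\neq\emptyset$. By \eqref{equ:Phi},
$$\sum_{y\in U}\ \sum_{z:\,y\in R_z}b_{|R_z\cap U|,\,q}(r)\leq d\,\Phi_q(U)\leq 2d^2|U|.$$
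So the inner sum is at most $2d^2$ for some $y\in U$. Place this $y$ last, and order $U\setminus\{y\}$ by induction. \QED

\bigskip

{\noindent \bf Case I.} Suppose that $q<q_0$.

\medskip

Fix a non-empty $Y\subseteq V$ with $\Phi_q(Y)=2d|Y|$. Order $V$ by Claim~1, and form $W$ by selecting each vertex of $V$ independently with probability $q$. Let
$$Y'=Y\cap W^*\quad\mbox{and}\quad X=\{x\in W^*:|R_x\cap Y'|\geq r\}.$$

For $x\in V$ and an $r$-subset $A$ of $R_x\cap Y$, let $\mathcal E_{x,A}$ be the event that $x\in W$ and $A$ consists of the first $r$ elements of $R_x\cap Y\cap W$. For fixed $x$ these events are disjoint. Since $x\notin R_x$, their probabilities sum to $q\,b_{|R_x\cap Y|,\,q}(r)$.

Condition on $\mathcal E_{x,A}$. This puts the $r+1$ vertices of $A\cup\{x\}$ in $W$, keeps certain other vertices out of $W$, and leaves the remaining {\it free} vertices independent. Suppose that $y\in A\cup\{x\}$ is excess. Then for some $z$ with $y\in R_z$, at least $u-r\geq r+\lambda$ free vertices among the first $m(z,y)$ elements of $R_z$ are selected. By Lemma~\ref{lem:bin}(i) and Claim~1, the conditional probability of this is at most
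$$\sum_{z:\,y\in R_z}b_{m(z,y),\,q}(r+\lambda)\leq (dq/r)^\lambda\cdot 2d^2\leq 2d^2(3/4)^\lambda.$$
Summing over $y\in A\cup\{x\}$ gives $\pr(x\in X\mid\mathcal E_{x,A})\geq 1-\varepsilon\geq 1/2$. Therefore
$$\E|X|\geq \tfrac12 q\,\Phi_q(Y)=qd|Y|>rq|Y|\geq r\,\E|Y'|.$$

Fix an outcome with $|X|>r|Y'|$, and put $X'=X\setminus Y'$ and $B=X'\cup Y'$. Then $B\subseteq W^*$ is admissible, and $|X'|>(r-1)|Y'|$. Hence $e(B)\geq r|X'|>(r-1)|B|$. So $B$ is non-empty and has average degree more than $2r-2$, as required.

\bigskip

{\noindent \bf Case II.} Suppose that $q=q_0$.

\medskip

Put $p=2r/d\leq 1$, so that $2q=3p/4$. Note that $2\sqrt d\leq 2r=pd\leq pn$. Let $H$ be the set of vertices of degree more than $2d$, and let $L=V\setminus H$. We select vertices of $L$ by rounding, and vertices of $H$ at random with a smaller probability.

Let $\mathcal F$ consist of $L$ and the sets $R_x\cap L$ and $N_G(x)\cap L$ for $x\in V$. Each vertex of $L$ lies in at most $4d+1\leq 5d$ members of $\mathcal F$. Lemma~\ref{lem:round} gives a set $W_L\subseteq L$ and a non-negative vector $w$ with $w(L)=O(n/\sqrt d)$ such that
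\begin{equation}\label{equ:round}
-230\sqrt d-w(R)\leq |R\cap W_L|-p|R|\leq 230\sqrt d\quad\mbox{for all }R\in\mathcal F.
\end{equation}
Form $W_H$ by selecting each vertex of $H$ independently with probability $3p/4$. Order $V$ by listing first $H$, in the order given by Claim~1 for $U=H$, and then $L$ in any order. Put $W=W_L\cup W_H$ and $B=W^*$.

\medskip

{\noindent \bf Claim 2.} Every vertex is excess with probability at most $\varepsilon$.

\medskip

{\noindent \bf Proof of Claim 2.}
For $y\in H$, both parts of Lemma~\ref{lem:bin} and Claim~1 bound this probability by
$$\sum_{z:\,y\in R_z}b_{m(z,y),\,2q}(2r+\lambda)\leq (3/4)^\lambda\sum_{z:\,y\in R_z}2b_{m(z,y),\,q}(r)\leq 4d^2(3/4)^\lambda\leq\varepsilon.$$

Now let $y\in L$. There are at most $2d$ vertices $z$ with $y\in R_z$. Fix one, and put $a=|R_z\cap H|$ and $j=\lfloor pa\rfloor+1$. By \eqref{equ:round} we have $|R_z\cap W_L|\leq 2r-pa+230\lambda$. So $|R_z\cap W|>u$ implies $|R_z\cap W_H|>pa+2\lambda\geq j+\lambda$. By Lemma~\ref{lem:bin}(i), this has probability at most $(3pa/(4j))^\lambda\leq(3/4)^\lambda$. Thus $y$ is excess with probability at most $2d(3/4)^\lambda\leq\varepsilon$. \QED

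\bigskip

It remains to count edges. For any $Z\subseteq V$, summing the lower bound in \eqref{equ:round} over the sets $N_G(v)\cap L$ with $v\in Z$ gives
\begin{equation}\label{equ:sum}
\sum_{v\in Z}d_{W_L}(v)\geq p\sum_{v\in Z}d_L(v)-230\sqrt d\,|Z|-\sum_{y\in L}w_y\,d_Z(y).
\end{equation}
Take $Z=L$ and then $Z=H$, and use $d_Z(y)\leq 2d$ for $y\in L$. We obtain
$$\sum_{v\in W_L}d_L(v)\geq 2p\,e(L)-O(n\sqrt d)\quad\mbox{and}\quad e(H,W_L)\geq p\,e(H,L)-O(n\sqrt d).$$
The upper bound in \eqref{equ:round} shows that $|W_L|=O(pn)$ and that $d_{W_L}(y)=O(pd)$ for $y\in L$. So \eqref{equ:sum} with $Z=W_L$ gives
$$2e(W_L)\geq p\sum_{v\in W_L}d_L(v)-O(pn\sqrt d)\geq 2p^2e(L)-O(pn\sqrt d).$$
Consequently $\E[e(W)]\geq p^2\Sigma-O(pn\sqrt d)$, where
$$\Sigma=e(L)+\frac34e(H,L)+\frac9{16}e(H)\geq\frac12\sum_{v\in L}d_G(v)+\frac14\sum_{v\in H}d_G(v)\geq\frac{dn}2.$$
We also have $e(G)\leq 2\Sigma$ and $p^2\geq 4/d$. By Claim~2, the expected number of edges lost by removing the excess vertices is at most $2\varepsilon e(G)\leq 4\Sigma/d^2\leq p^2\Sigma/d$. Hence
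\begin{equation}\label{equ:edges}
\E[e(B)]\geq (1-1/d)\,p^2dn/2-O(pn\sqrt d)\geq pn\big(r-O(\sqrt d)\big).
\end{equation}

Put $r'=r-C_1\sqrt d/2$. If $r'\leq 0$, then a single vertex is an admissible set of the required average degree, so assume $r'>0$. By \eqref{equ:round} we have $\E|B|\leq pn+230\sqrt d$. As $r'\leq pn$, it follows that $r'\,\E|B|\leq pn(r'+230\sqrt d)$. Comparing with \eqref{equ:edges}, we get $\E[e(B)-r'|B|]>0$ when $C_1$ is a sufficiently large constant. In some outcome, therefore, the admissible set $B$ is non-empty and has average degree more than $2r'$. This completes Case~II and the proof of Theorem~\ref{Thm:dominating}. \QED

\subsection{Proof of Theorem~\ref{Thm:example}}
\noindent
In this subsection, put $u=d-t$ and $\rho=u/d$. In an $(s,t)$-partition, a vertex of degree exactly $d$ has at most $u$ neighbors in $S$.

We begin with the degrees inside a chain. Let $Q=40\sqrt d/\rho$ and $\sigma_l=3+3^2+\dots+3^l$. Since $u\geq 240\sqrt d$, we have $\sigma_1Q\leq d/2$. Let $\ell\geq1$ be the largest integer with $\sigma_\ell Q\leq d/2$, and put
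$$\kappa=\lceil d/(2\sigma_\ell)\rceil,\qquad \kappa_l=3^l\kappa\quad(1\leq l\leq\ell),\qquad h=\kappa_1+\dots+\kappa_\ell=\sigma_\ell\kappa.$$
As $\sigma_{\ell+1}\leq4\sigma_\ell$, we have $Q\leq\kappa\leq 4Q+1$. Also $\sigma_\ell\leq d/(2Q)\leq\sqrt d$. Therefore
\begin{equation}\label{equ:param}
40\sqrt d\leq\rho\kappa\leq161\sqrt d\quad\mbox{and}\quad d/2\leq h\leq d/2+\sqrt d\leq d.
\end{equation}

Let $M$ be a multiple of $2d$ so large that Lemma~\ref{lem:exp} applies to each $\kappa_l$. Fix an integer $g$ with $4^g>M$, and let $m=2\ell d^2+2\ell+2g$. The {\it chain} $P$ has $m$ disjoint {\it layers} $V_1,\dots,V_m$, each of size $M$. Whenever $1\leq l\leq\ell$ and $1\leq i\leq m-l$, we place between $V_i$ and $V_{i+l}$ the $\kappa_l$-regular graph of Lemma~\ref{lem:exp}. The first $\ell$ layers form the {\it left end} and the last $\ell$ layers form the {\it right end}. The layers $V_i$ with $\ell+g\leq i\leq m+1-\ell-g$ form the {\it middle}. Every vertex outside the two ends has degree $2h\geq d$ in $P$.

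The geometric growth of the $\kappa_l$ is what keeps the error in the next claim down to $O(\sqrt d)$.

\medskip

{\noindent \bf Claim 3.} Let $X\subseteq V(P)$ be non-empty, and suppose that $x_i:=|X\cap V_i|/M\leq\rho$ for all $i$. If the index $i$ maximizes $4^{-i}x_i$, or if it maximizes $4^ix_i$, then some vertex of $X\cap V_i$ has fewer than $s-3$ neighbors in $X$.

\medskip

{\noindent \bf Proof of Claim 3.}
By symmetry, assume that $i$ maximizes $4^{-i}x_i$. Set $x_{i'}=0$ for $i'\notin\{1,\dots,m\}$. Then $x_i>0$, and for all $l\geq1$ we have $x_{i-l}\leq4^{-l}x_i$ and $x_{i+l}\leq 4^lx_i$. By Lemma~\ref{lem:exp}, the average of $d_X(v)$ over $v\in X\cap V_i$ is at most
\begin{equation}\label{equ:avg}
\sum_{l=1}^\ell\kappa_lx_{i-l}+\sum_{l=1}^\ell\kappa_lx_{i+l}+2\sum_{l=1}^\ell\sqrt{\kappa_l}\left(\sqrt{x_{i-l}/x_i}+\sqrt{x_{i+l}/x_i}\right).
\end{equation}
The first term is at most $\rho\kappa\sum_{l\geq1}(3/4)^l=3\rho\kappa$.

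Let $j$ be the largest element of $\{0,\dots,\ell\}$ such that $j=0$ or $4^jx_i\leq\rho/2$. Then $x_{i+l}\leq8\cdot4^jx_i$ for all $1\leq l\leq\ell$. This is clear if $j=\ell$, and otherwise $x_{i+l}\leq\rho<2\cdot4^{j+1}x_i$. Since
$$\sum_{l=1}^\ell\sqrt{\kappa_l}\leq\frac{\sqrt{\kappa_\ell}}{1-3^{-1/2}}\leq\frac52\sqrt d,$$
the third term of \eqref{equ:avg} is at most $5\sqrt d\,(1+3\cdot2^j)\leq20\cdot2^j\sqrt d$.

The second term is at most $\rho h$. If $j\geq1$, then $x_{i+j}\leq\rho/2$, so by \eqref{equ:param} the second term is even at most $\rho h-\rho\kappa_j/2\leq\rho h-20\cdot3^j\sqrt d$. This saving outweighs the third term. Whatever the value of $j$, the expression \eqref{equ:avg} is thus at most
$$3\rho\kappa+\rho h+20\sqrt d\leq u/2+504\sqrt d\leq s-6\sqrt d<s-3,$$
by \eqref{equ:param} and the assumption $u\leq 2s-1020\sqrt d$. \QED

\bigskip

We now construct $G$. Put $a=s-2$, so that $1\leq a<d$. Take disjoint copies $P_1,\dots,P_a$ of $P$, and let $Y$ be the union of their right ends. List all ordered pairs of $a$-subsets of $Y$ as $(A_1,A_1'),\dots,(A_J,A_J')$; clearly $J>a$. Take further disjoint copies $P_{a+1},\dots,P_J$ of $P$, and read the indices of the chains modulo $J$. Then add three kinds of new vertices.
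\begin{itemize}
\item[(A).] Split every layer of every chain into sets of size $d$. For each such set, add a {\it counter} adjacent to exactly this set.
\item[(B).] For each $j$ and each vertex $v$ in an end of $P_j$, add $d$ vertices, called {\it switches of $P_j$}. Each such switch $z$ has neighborhood $\{v\}\cup A_j\cup D_z$, where $D_z$ is a set of $d-a$ vertices in the middle of $P_{j-1}$. We choose the sets $D_z$ to be pairwise disjoint. This is possible because $P_j$ has $2\ell Md$ switches and the middle of $P_{j-1}$ has at least $2\ell Md^2$ vertices.
\item[(C).] For each switch $z$ of $P_j$, add a {\it partner} $z'$ with neighborhood $A_j'\cup D_z$.
\end{itemize}
Counters and partners have degree exactly $d$, and switches have degree at least $d$. Each vertex in an end is adjacent to at least $d$ switches, and every other vertex of a chain has at least $d$ neighbors in its chain. So $\delta(G)\geq d$.

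Suppose for a contradiction that $V(G)=S\cup T$ is an $(s,t)$-partition. The counters ensure that $S$ contains at most $\rho M$ vertices of each layer. Hence Claim~3 applies to $S\cap V(P_j)$ whenever this set is non-empty. Call $P_j$ {\it cleared} if its middle is disjoint from $S$.

\medskip

{\noindent \bf Claim 4.} If $S$ contains no switch of $P_j$, or no vertex of the right end of $P_j$, then $P_j$ is cleared.

\medskip

{\noindent \bf Proof of Claim 4.}
We may assume that $X=S\cap V(P_j)$ is non-empty; define $x_i$ as in Claim~3. Any vertex given by Claim~3 has at least four neighbors in $S\setminus V(P_j)$. It must therefore lie in an end, since any other vertex of $P_j$ has at most three neighbors outside $P_j$: a counter, a switch and a partner.

Suppose that $S$ contains no switch of $P_j$, and let $i$ maximize $4^{-i}x_i$. The only neighbors outside $P_j$ of a vertex in the left end are one counter and some switches of $P_j$. So $V_i$ lies in the right end. Every middle layer $V_{i'}$ then has $x_{i'}\leq4^{i'-i}x_i\leq4^{-g}<1/M$, which forces $x_{i'}=0$.

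Suppose instead that $S$ misses the right end, and let $i$ maximize $4^ix_i$. Then $V_i$ lies in the left end. Every middle layer $V_{i'}$ has $x_{i'}\leq4^{i-i'}x_i\leq 4^{-g}<1/M$, and again $x_{i'}=0$. \QED

\bigskip

{\noindent \bf Claim 5.} At least one chain is cleared.

\medskip

{\noindent \bf Proof of Claim 5.}
If $|S\cap Y|<a$, then $S$ misses the right end of one of $P_1,\dots,P_a$, and Claim~4 applies. So assume $|S\cap Y|\geq a$. The counters give $|T\cap Y|\geq t|Y|/d\geq a$, since $|Y|=a\ell M\geq ad$. Hence there is an index $j$ with $A_j\subseteq T$ and $A_j'\subseteq S$.

Let $z$ be a switch of $P_j$. Its partner has at most $u$ neighbors in $S$, and $a$ of them lie in $A_j'$. So $|D_z\cap S|\leq u-a$. As $A_j\subseteq T$, we get
$$d_S(z)\leq1+u-a=u-s+3<s,$$
and thus $z\notin S$. By Claim~4, $P_j$ is cleared. \QED

\bigskip

If $P_{j-1}$ is cleared, then each switch of $P_j$ and each of their partners has at most $a+1=s-1$ neighbors in $S$, and so lies in $T$. By Claim~4, $P_j$ is then cleared as well. Starting from Claim~5 and going around the cycle of chains, we find that all chains are cleared and that all switches and partners lie in $T$.

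Now each vertex of a chain has at most one neighbor in $S$ outside its chain, namely its counter. If $S$ met a chain, Claim~3 would give a vertex of $S$ with fewer than $s$ neighbors in $S$. So $S$ misses every chain. The counters then have no neighbors in $S$, and they too lie in $T$. Hence $S=\emptyset$, a contradiction. This proves Theorem~\ref{Thm:example}. \QED

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. Spencer, {\it The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{Bor} C. Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 1393--1439.

\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, {\it Mem. Amer. Math. Soc.} 195 (2008), no. 910.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, Vector balancing in polynomial time, arXiv:2609.23540.

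\bibitem{Haj} P. Hajnal, Partition of graphs with condition on the connectivity and minimum degree, {\it Combinatorica} 3 (1983), 95--99.

\bibitem{KL} S. R. Karingula and S. Lovett, An elementary proof of the Koml\'os conjecture, arXiv:2609.20979.

\bibitem{KO} D. K\"uhn and D. Osthus, Partitions of graphs with high minimum degree or connectivity, {\it J. Combin. Theory Ser. B} 88 (2003), 29--43.

\bibitem{LM} S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, {\it SIAM J. Comput.} 44 (2015), 1573--1582; arXiv:1203.5747.

\bibitem{MW} J. Ma and H. Wu, Partitioning graphs with linear minimum degree, arXiv:2306.08217.

\bibitem{MW2} J. Ma and H. Wu, Bisections of graphs under degree constraints, {\it Advances in Combinatorics} 2026:5; arXiv:2504.15096.

\bibitem{Sp} J. Spencer, Six standard deviations suffice, {\it Trans. Amer. Math. Soc.} 289 (1985), 679--706.

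\bibitem{Sr} A. Srinivasan, Improving the discrepancy bound for sparse matrices: better approximations for sparse lattice approximation problems, {\it Proc. ACM-SIAM Symposium on Discrete Algorithms} (1997), 692--701.

\bibitem{S96} M. Stiebitz, Decomposing graphs under degree constraints, {\it J. Graph Theory} 23 (1996), 321--324.

\bibitem{T83} C. Thomassen, Graph decomposition with constraints on the connectivity and minimum degree, {\it J. Graph Theory} 7 (1983), 165--167.

\bibitem{ZYG} J. Zhou, J. Yan and Y. Gao, A linear bound for a connectivity partition in graphs, arXiv:2610.09365.

\end{thebibliography}

\end{document}
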